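\documentclass[aps,prd,10pt,onecolumn,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Vo}{V_\mathrm{opt}}
\newcommand{\Vp}{V_\mathrm{pf}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\etal}{\textit{et al.}}

\begin{document}

\title{Exceeding the sensitivity limit of neural networks on SNR maps in searches for gravitational waves from binary black hole mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks that read an SNR map, the stacked moduli of matched-filter time series, have been found to be about as sensitive as standard pipelines in Gaussian noise.
We determine the best sensitivity that any such network can have, and we show how to exceed it.
Two unsmeared rows of the map determine the data of a detector up to a constant phase, so the template bank need not cause any loss.
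With one more input, the relative phase of the two detectors, the map supports the Neyman--Pearson optimal search.
For every source population uniform in Euclidean volume, we prove that this raises the sensitive volume above the limit for moduli by the fraction $3\cI/[2\ln(1/\alpha)]$, to leading order as the false alarm probability $\alpha$ tends to zero.
Here $\cI$ is the relative entropy between the population and its phase-randomized version, and $\cI>0.78$ for the two LIGO detectors.
We also prove guarantees for a re-ranking that supplies the phase to an arbitrary trained network, without retraining and without raising its false alarm probability.
All results are analytic; no benchmark run is reported.
\end{abstract}
\maketitle

\section{Introduction}

Searches for gravitational waves from compact binaries correlate the strain with a bank of templates and rank the peaks of the resulting signal-to-noise ratio (SNR)~\cite{Allen}.
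Neural networks offer another way to rank the data~\cite{George,Gabbard}, and several recent algorithms combine the two.
Beveridge~\etal~\cite{Beveridge} give a network the modulus of the SNR time series of well-fitting templates.
Yamamoto, Cannon, Motohashi, and Tahara~\cite{Yamamoto} give it the moduli for a whole bank of 256 equal-mass templates, which they call an SNR map.
On dataset 1 of the mock data challenge MLGWSC-1~\cite{MLGWSC}, their network reaches 2428~Mpc at one false alarm per month, compared with 2492~Mpc for PyCBC.
Mobilia~\etal~\cite{Mobilia} find that a similar map helps with signals outside the bank but falls behind the matched filter in pure Gaussian noise.
They attribute this deficit to their implementation rather than to the map.
Each of these studies measures a particular trained network, and they leave open what the map permits.

When the full data are available, the optimal statistic is known to be the likelihood ratio averaged over the source population~\cite{Searle,Dent}.
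It can be evaluated numerically~\cite{Roulet}, and Yan~\etal~\cite{Yan} observed that trained networks can approach it.
The relative phase between detectors is also known to be useful.
Nitz~\etal~\cite{Nitz} added it to the PyCBC ranking, together with other information, and measured the improvement with injections.
To our knowledge, no earlier work determines how much a search must lose without this phase, once everything else about it is optimized.

This work answers these questions for stationary Gaussian noise.
We show that two rows per detector and one phase suffice for the optimal search (Theorem~\ref{thm:rows}).
Our main result is that this search beats every network on the maps of Ref.~\cite{Yamamoto}, whatever its bank, architecture, or training, by a margin whose leading term we compute exactly (Theorem~\ref{thm:gain}).
No smoothness of the waveform family or of its distribution is needed.
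We then prove that a simple re-ranking transfers a gain to networks that are already trained (Theorem~\ref{thm:rerank}).
The optimality and the strict inequality hold at finite false alarm probability.
The numerical margins are asymptotic, and we do not claim a new sensitive distance on MLGWSC-1.

Section~\ref{sec:method} defines the model and the algorithms.
Section~\ref{sec:result} states and proves the results, and Sec.~\ref{sec:conclusion} discusses their limits.
The two longer calculations are in the appendices.

\section{Method}
\label{sec:method}

\subsection{Matched filter and SNR map}

We consider two detectors $I=1,2$ and a periodic segment of $N$ samples with duration $T=N\Delta t=1/\Delta f$.
The noises are independent, stationary, and Gaussian, with known power spectral densities (PSDs) $S_I$.
The search uses $n$ consecutive positive-frequency bins $f_0,\dots,f_D$, where $D=n-1$ and $3\le n\le (N-1)/2$.
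The whitened data are $x_I[k]=(4\Delta f/S_I[k])^{1/2}\tilde d_I[k]$.
We regard $x=(x_1,x_2)\in\mathbb C^{2n}$ also as a vector in $\mathbb R^\nu$ with $\nu=4n$, and we write $\langle s,x\rangle=\sum s^*x$.
Without a signal, $x$ has the standard normal distribution $P_0$.
A signal adds a vector $s$, whose norm is the optimal network SNR.

For a whitened, normalized template $g_{I,r}$, the filter output and the SNR map are
\begin{equation}
z_I(t;r)=\sum_{k=0}^{D}x_I[k]\,g^*_{I,r}[k]\,e^{2\pi if_kt},
\qquad \rho_I[j;r]=|z_I(j\Delta t;r)|,
\label{eq:map}
\end{equation}
with $j=0,\dots,N-1$.
Each template gives one row of the map.
The map is unchanged by the phase rotations
\begin{equation}
(x_1,x_2)\mapsto(e^{i\phi_1}x_1,e^{i\phi_2}x_2).
\label{eq:rot}
\end{equation}
We call a statistic \textit{phase-free} if it has the same invariance.
Every function of the map is phase-free, including any network applied after the cropping, smearing, and normalization of Ref.~\cite{Yamamoto}.

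We add one input, which we call a \textit{phase tag}.
It is any measurable angle $\theta(x)$, defined for almost every $x$, that changes by $\phi_1-\phi_2$ under Eq.~\eqref{eq:rot}.
An example is
\begin{equation}
\theta(x)=\arg\left[-z_1(t_1;r)\,z_2^*(t_2;r)\right]
\label{eq:tag}
\end{equation}
at fixed $(t_1,t_2,r)$.
The \textit{best-fit tag} evaluates Eq.~\eqref{eq:tag} where $|z_1(t_1;r)|^2+|z_2(t_2;r)|^2$ is largest.
The maximum is taken over a compact family of templates and over $|t_1-t_2|\le\tau$, where $\tau<T/2$ is the light travel time between the sites.
Ties are broken by a measurable rule that depends only on the set of maximizers.

\subsection{Signal population and sensitive volume}

A population is a nonzero finite measure $\mu$ on the nonzero signals $s$.
We assume that it is invariant under a common phase, $\phi_1=\phi_2$.
This holds for dominant-mode signals with a uniform coalescence phase, as in dataset 1 of MLGWSC-1.
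A bar denotes the average over independent uniform $\phi_1$ and $\phi_2$.

A search reports a detection when $x$ lies in a region $A$.
Its false alarm probability is $P_0(A)$.
Up to a fixed unit, its sensitive volume is
\begin{equation}
V(A)=\int P_0(A-s)\,d\mu(s)=\int_A\Lambda\,dP_0,
\qquad
\Lambda(x)=\int e^{\mathrm{Re}\langle s,x\rangle-|s|^2/2}\,d\mu(s).
\label{eq:volume}
\end{equation}
Averaging over the phases, with $I_0$ the modified Bessel function, gives
\begin{align}
\Lambda(x)&=\int e^{-|s|^2/2}\,I_0(|\langle s,x\rangle|)\,d\mu(s),\label{eq:L}\\
\bar\Lambda(x)&=\int e^{-|s|^2/2}\,I_0(|\langle s_1,x_1\rangle|)\,I_0(|\langle s_2,x_2\rangle|)\,d\mu(s).\label{eq:Lbar}
\end{align}
Both functions are convex, real analytic, and nonconstant, so their level sets have measure zero.

Let $\Vo(\alpha)$ be the largest volume with $P_0(A)\le\alpha$.
Let $\Vp(\alpha)$ be the largest such volume among phase-free regions.
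By the Neyman--Pearson lemma~\cite{Lehmann}, $\Vo$ is attained by the region $\{\Lambda>t\}$ of probability $\alpha$, and this maximizer is unique up to null sets.
A phase-free region has $V(A)=\int_A\bar\Lambda\,dP_0$, because $P_0$ is invariant under Eq.~\eqref{eq:rot}.
Hence $\Vp$ is attained by thresholding $\bar\Lambda$.

For sources uniform in Euclidean space, the number with SNR above $a$ is proportional to $a^{-3}$.
We therefore call a population \textit{Euclidean} if
\begin{equation}
s=ae,\qquad d\mu=3a^{-4}\,da\,d\Pi(e),\qquad a\ge a_0,
\label{eq:euclid}
\end{equation}
where $a_0>0$ is a fixed cutoff and $\Pi$ is a probability measure on the unit sphere.

A \textit{LIGO population} is a Euclidean population observed by Hanford and Livingston with equal PSDs.
Its sky positions and orientations are isotropic and independent of the other source parameters.
Its waveforms are nonprecessing, contain only the dominant mode, and are nonzero in at least two adjacent bins.
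They belong to the compact family used for the best-fit tag.
The distribution of masses and aligned spins is arbitrary.

\subsection{Neural network}
\label{sec:network}

If the relative phase is supplied as extra image channels, a shallow convolutional network with explicit weights evaluates $\Lambda$.
The construction adapts the quadratic-phase bases used in quantum state tomography~\cite{Wootters}.

Let $R\ge n$ be an odd prime.
In Eq.~\eqref{eq:map}, use the unnormalized auxiliary templates $g_r[k]=e^{2\pi irk^2/R}$ with $r=0,\dots,R-1$.
For any vector $x$, define
\begin{equation}
Y^x_{IJ}[j;r]=z_I(j\Delta t;r)\,z_J^*(j\Delta t;r),\qquad X^x_{IJ}[k]=x_I[k]\,x_J^*[k].
\end{equation}
The channels $Y_{11}$ and $Y_{22}$ are squared SNR maps, while $Y_{12}=Y_{21}^*$ carries the relative phase.
The periodograms $X_{IJ}$ serve as one additional row.

\begin{proposition}
\label{prop:conv}
For all $s$ and $x$,
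\begin{equation}
|\langle s,x\rangle|^2=\sum_{I,J}\Big\{\frac1{NR}\sum_{j,r}Y^x_{IJ}[j;r]\,Y^{s}_{IJ}[j;r]^*
+\sum_kX^x_{IJ}[k]\Big(X^s_{IJ}[k]-\sum_lX^s_{IJ}[l]\Big)^{\!*}\Big\}.
\label{eq:conv}
\end{equation}
Conversely, if every $|\langle s_1,x_1\rangle|^2$ is a linear function of the squared map and the periodogram of $x_1$, then the bank has at least $n-1$ templates.
\end{proposition}

\begin{proof}
Expand the pixel sum into terms $x_I[k]x_J^*[l]s_I^*[k']s_J[l']$.
Since $2D<N$, the average over $j$ keeps only the terms with $k-l=k'-l'=:m$.
The average over $r$ then keeps only those with $2m(l-l')\equiv0\pmod R$, that is, with $m=0$ or $l=l'$.
The terms with $m\ne0$ are the off-diagonal terms of $\langle s_I,x_I\rangle\langle s_J,x_J\rangle^*$.
The terms with $m=0$ add up to $\sum_kX^x_{IJ}[k]\sum_lX^{s}_{IJ}[l]^*$.
The second part of Eq.~\eqref{eq:conv} replaces them by the correct diagonal terms.

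For the converse, the forms $|\langle s_1,x_1\rangle|^2$ span all Hermitian forms.
The inputs, extended linearly from $x_1x_1^\dagger$ to all Hermitian matrices, must therefore determine the matrix.
Consider matrices supported on the first off-diagonals, which have $n-1$ free complex entries.
Their periodogram vanishes, and each row depends on only one complex linear combination of these entries.
At least $n-1$ rows are thus needed.
\end{proof}

Delaying $s$ by one sample shifts $Y^s$ by one column and leaves $X^s$ unchanged.
Equation~\eqref{eq:conv} is therefore a convolution in time, whose kernel is the map of the signal itself.
The activation $y\mapsto I_0(\sqrt y)$ and sum pooling with weights $e^{-|s|^2/2}d\mu(s)$ then give Eq.~\eqref{eq:L}.
The network is finite when $\mu$ consists of finitely many signals, their sample shifts, and their common phases.
For a continuous population, the pooling is an integral.

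\subsection{Re-ranking a trained network}

Let $\cS$ be any phase-free statistic, such as the output of a trained network.
Let $p(x)=P_0\{\cS\ge\cS(x)\}$ be the false alarm probability it assigns to the data.
We replace this by
\begin{equation}
p_w(x)=\frac{p(x)}{w(\theta(x))},\qquad w(\theta)=\frac{e^{4\cos_+\theta}}{Z},
\label{eq:rerank}
\end{equation}
where $\cos_+\theta=\max(\cos\theta,0)$ and $Z$ gives $w$ unit mean on the circle.
Since $I_0(4)\le Z\le I_0(4)+1/2$ and $I_0(4)=11.301\ldots$, we have $w<5$ and $\ln Z<2.47$.
We write $V_\cS(\alpha)$ and $V_w(\alpha)$ for the volumes of $\{p\le\alpha\}$ and $\{p_w\le\alpha\}$.

Weighting candidates by their relative phase follows Ref.~\cite{Nitz}, and weighted $p$-values are a standard device~\cite{Genovese}.
Our contribution is the guarantee on the volume in Theorem~\ref{thm:rerank}.

\section{Result}
\label{sec:result}

\subsection{Information in the SNR map}

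We return to ordinary templates.
Fix a detector and two templates $g$ and $g'$, with $g$ nonzero in every bin.
Put $c_k=(g'[k]/g[k])^*$ and $j_*=\lceil D/2\rceil$.
We call the pair \textit{nondegenerate} if
\begin{equation}
c_Dc_j^*\ne c_{D-j}c_0^*\qquad(1\le j\le j_*).
\label{eq:nondeg}
\end{equation}
For two Newtonian chirps, $c_k\propto e^{i\kappa\psi_k}$ with $\psi_k=f_k^{-5/3}$, where $\kappa$ is set by the two chirp masses.
The condition then fails only if $\kappa(\psi_D+\psi_0-\psi_j-\psi_{D-j})\in2\pi\mathbb Z$ for some $j$.
The bracket is positive by strict convexity, so only a discrete set of $\kappa$ is excluded.
For other waveform models, Eq.~\eqref{eq:nondeg} is a finite check on the two templates.

\begin{theorem}
\label{thm:rows}
For almost every $x_I$, the two rows of a nondegenerate pair determine $x_I$ up to a constant phase, in $O(n^2+N\log N)$ operations.
One row does not.
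For every population and every $\alpha$, the volume $\Vp(\alpha)$ is attained by a function of two such rows per detector.
The volume $\Vo(\alpha)$ is attained by a function of these rows and any one phase tag.
\end{theorem}

\begin{proof}
Put $y_k=x_I[k]g^*[k]$ and assume $y_0y_{j_*}y_D\ne0$.
Since $2D<N$, the discrete Fourier transforms of the squared rows give, for $0\le m\le D$,
\begin{equation}
\Gamma_m=\sum_{l=0}^{D-m}y_{l+m}y_l^*,\qquad
\Gamma'_m=\sum_{l=0}^{D-m}c_{l+m}c_l^*\,y_{l+m}y_l^*.
\end{equation}
Define $\xi_j=y_{D-j}y_0^*$ and $\zeta_j=y_Dy_j^*$.
Then $\xi_0=\zeta_0=\Gamma_D$ and $y_{D-j+l}y_l^*=\xi_{j-l}\zeta_l/\Gamma_D$.
Separating the terms $l=0$ and $l=j$ at lag $m=D-j$, we get
\begin{align}
\xi_j+\zeta_j&=\Gamma_{D-j}-\frac1{\Gamma_D}\sum_{l=1}^{j-1}\xi_{j-l}\zeta_l,\\
c_{D-j}c_0^*\,\xi_j+c_Dc_j^*\,\zeta_j&=\Gamma'_{D-j}-\frac1{\Gamma_D}\sum_{l=1}^{j-1}c_{D-j+l}c_l^*\,\xi_{j-l}\zeta_l.
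\end{align}
By Eq.~\eqref{eq:nondeg}, these systems can be solved in turn for $j=1,\dots,j_*$, each in $O(n)$ operations.
They give $|y_0|^2=|\xi_{D-j_*}\Gamma_D/\zeta_{j_*}|$.
Fix the free phase by taking $y_0>0$.
The $\xi_j$ then give $y_k$ for $k\ge D-j_*$, and the $\zeta_j$ give $y_k$ for $k\le j_*$.
These two ranges cover the band.

One row cannot suffice, because the replacement $y_k\to y_{D-k}^*$ preserves every $\Gamma_m$ and is almost never a phase rotation.

Applying the recursion to both detectors gives a vector $x'$ related to $x$ by Eq.~\eqref{eq:rot}, so $\bar\Lambda(x')=\bar\Lambda(x)$.
Multiplying $x_1'$ by $e^{i[\theta(x)-\theta(x')]}$ leaves only a common phase, on which $\Lambda$ does not depend.
\end{proof}

The first statement is an instance of phase retrieval from two intensity patterns, a well-studied subject~\cite{Gonsalves,Bendory}.
The difference in chirp mass plays the role of a defocus.
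Recovering other templates from a \textit{complex} reference SNR series is also known~\cite{Ratio}.

The consequence for SNR maps is that the limit $\Vp$ does not depend on how well the bank fits the signals.
For one detector, the full map loses nothing, which supports the interpretation of Ref.~\cite{Mobilia}.
For two detectors it loses exactly one angle, whose value to the search we now compute.

\subsection{Comparison with all phase-free algorithms}

For a Euclidean population, define the relative entropy
\begin{equation}
\cI=\KL(\Pi\,\|\,\bar\Pi)=\int\ln\frac{d\Pi}{d\bar\Pi}\,d\Pi,
\end{equation}
with $\cI=\infty$ if the density does not exist.

\begin{theorem}
\label{thm:gain}
(a) If $\mu\ne\bar\mu$, then $\Vo(\alpha)>\Vp(\alpha)$ for all $\alpha\in(0,1)$, except possibly on a set with no accumulation point in $(0,1)$.

(b) For every Euclidean population, both volumes are asymptotic to $[2\ln(1/\alpha)]^{-3/2}$ as $\alpha\to0$, and
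\begin{equation}
\lim_{\alpha\to0}\ \left[\frac{\Vo(\alpha)}{\Vp(\alpha)}-1\right]\ln\frac1\alpha=\frac32\,\cI .
\label{eq:law}
\end{equation}

(c) Every LIGO population has $\cI>0.78$.
Consequently, for all sufficiently small $\alpha$ and every phase-free statistic $\cS$,
\begin{equation}
\Vo(\alpha)\ge\left[1+\frac{1.17}{\ln(1/\alpha)}\right]V_\cS(\alpha).
\label{eq:ligo}
\end{equation}
\end{theorem}

\begin{proof}
Parts (b) and (c) are proved in Appendices~\ref{app:expansion} and~\ref{app:ligo}.
For (a), suppose that the two volumes agree at some $\alpha$.
Let $t$ be the corresponding threshold for $\Lambda$.
By Eq.~\eqref{eq:L}, $\Lambda$ is smallest at the origin, so $t>\Lambda(0)$.
The set $K=\{\Lambda\le t\}$ is thus closed and convex, with nonempty interior and boundary $\{\Lambda=t\}$.

By uniqueness in the Neyman--Pearson lemma, $K$ agrees up to a null set with its image under any rotation $U$ of the form~\eqref{eq:rot}.
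Both sets are the closures of their interiors, so they are equal.
Hence $\Lambda(x)=t$ implies $\Lambda(Ux)=t$.

If such values of $\alpha$ accumulate in $(0,1)$, this implication holds for an infinite bounded set of thresholds.
For every direction $e$ outside a proper subspace, Eq.~\eqref{eq:L} shows that $\Lambda(\varrho e)$ increases strictly and without bound for $\varrho>0$.
The analytic function $\varrho\mapsto\Lambda(\varrho Ue)-\Lambda(\varrho e)$ then has infinitely many zeros in a bounded interval, so it vanishes identically.
By continuity, $\Lambda\circ U=\Lambda$ everywhere.
The Gaussian convolution of $\mu$ is therefore invariant, and taking Fourier transforms gives $\mu=\bar\mu$.
\end{proof}

Part (a) does not require Eq.~\eqref{eq:euclid}.
It covers the bounded distance range of MLGWSC-1 dataset 1, as shown at the end of Appendix~\ref{app:ligo}.
The proof of (b) uses only that the discarded transformations form a compact group of orthogonal maps.
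It therefore also holds for any number of detectors.

For scale, $1.17/\ln(1/\alpha)$ is about $7\%$ at $\alpha=10^{-7}$.
This is not a prediction for that $\alpha$.
We have not bounded the remainder there, and the limit does not see the measurement error of the phase at moderate SNR.

\subsection{Gain for a trained network}

\begin{theorem}
\label{thm:rerank}
Let $\cS$ be any phase-free statistic.

(a) For any phase tag, $P_0(p_w\le\alpha)\le\alpha$.
Equality holds if $\cS$ has a continuous distribution and $\alpha\le1/5$.

(b) For every Euclidean population and every $\alpha\in(0,1)$,
\begin{equation}
\int_0^\alpha[V_w(\alpha')-V_\cS(\alpha')]\frac{d\alpha'}{\alpha'}\ \ge\ \int_{\{p\le\alpha\}}\ln w(\theta)\,\Lambda\,dP_0 .
\label{eq:area}
\end{equation}

(c) For a LIGO population and the best-fit tag, there is an $\alpha_0>0$, independent of $\cS$, such that for $\alpha\le\alpha_0$ the right side of Eq.~\eqref{eq:area} is at least
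\begin{equation}
1.53\,V_\cS(\alpha)-0.75\,\Vo(\alpha).
\label{eq:blackbox}
\end{equation}

(d) In the setting of (c), for the best phase-free statistic $\cS=\bar\Lambda$,
\begin{equation}
\lim_{\alpha\to0}\left[\frac{V_w(\alpha)}{\Vp(\alpha)}-1\right]\ln\frac1\alpha=\frac32\int\ln w(\theta)\,d\Pi>1.17 .
\label{eq:pointwise}
\end{equation}
\end{theorem}

\begin{proof}
(a) Rotating $x_1$ preserves $P_0$ and $p$, and it shifts $\theta$.
Averaging over this rotation shows that, in noise, $\theta$ is uniform and independent of $p$.
Given $\theta$, the event $p\le\alpha w(\theta)$ has probability at most $\alpha w(\theta)$, with equality under the stated conditions.
The mean of $w$ is one.

(b) By Fubini's theorem,
\begin{equation}
\int_0^\alpha V_\cS(\alpha')\frac{d\alpha'}{\alpha'}=\int\Big(\ln\frac{\alpha}{p}\Big)_{\!+}\Lambda\,dP_0 .
\end{equation}
The same identity holds for $V_w$, with $\ln(\alpha/p)+\ln w$ inside the bracket.
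Both integrals are finite, because both volumes are at most $\Vo(\alpha')\sim[2\ln(1/\alpha')]^{-3/2}$.
Now use $(y+\delta)_+-y_+\ge\delta\,\mathbf 1\{y\ge0\}$.

Parts (c) and (d) are proved in Appendix~\ref{app:ligo}.
\end{proof}

The left side of Eq.~\eqref{eq:area} is the area gained under the curve of volume against log false alarm probability.
By Eq.~\eqref{eq:blackbox}, it is positive whenever the original network has at least half the optimal volume at the chosen $\alpha\le\alpha_0$.
Nothing else about the network is assumed.
At any $\alpha$, the right side of Eq.~\eqref{eq:area} is $V_\cS(\alpha)$ times the mean of $\ln w$ over detected signals, so it can be measured from found injections.
Part (d) shows that the re-ranking alone, applied to an ideal network, achieves the margin in Eq.~\eqref{eq:ligo}.

\section{Conclusion}
\label{sec:conclusion}

We found the largest sensitive volume available to a network on an SNR map, and we showed that two templates suffice to reach it.
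One additional phase raises this limit to the optimum over all searches.
The gain is given to leading order by Eq.~\eqref{eq:law}, and it is strictly positive for the LIGO detectors.
The re-ranking~\eqref{eq:rerank} supplies the phase to an existing network and reuses its background distribution.

Several questions remain.
First, the size of the gain at practical thresholds needs an injection study.
Our false alarm probability refers to a single segment, and we have not modeled the clustering of triggers in a data stream.

Second, we assumed a known PSD, periodic data, and Gaussian noise.
The calibration in Theorem~\ref{thm:rerank}(a) needs less: its proof applies to any noise density that is invariant under a phase rotation of one detector.
The asymptotic statements about volume do use Gaussianity.

Finally, Theorem~\ref{thm:rows} concerns unsmeared rows in exact arithmetic, and its recursion may amplify rounding errors.
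The linear layer of Sec.~\ref{sec:network} avoids division by the data, at the price of about $n$ rows.
We do not claim that either is faster than existing pipelines.
The re-ranking is the version we suggest testing first.

\appendix

\section{Expansion of the sensitive volume}
\label{app:expansion}

Let $\mu$ be Euclidean, with total mass $M=a_0^{-3}$.
Define $q$ and $\Phi>0$ by
\begin{equation}
q(x)=(2\pi)^{-\nu/2}\int e^{-|x-s|^2/2}d\mu(s)=M(2\pi)^{-\nu/2}e^{-\Phi(x)^2/2}.
\label{eq:q}
\end{equation}
Then $V(A)=\int_Aq\,dx$ and $\Lambda=Me^{(|x|^2-\Phi^2)/2}$.
Define $\bar q$ and $\bar\Phi$ by the same formula with $\bar\mu$ in place of $\mu$.
Below, $u\to\infty$ with $\nu$ and $a_0$ fixed, and
\begin{equation}
b=\sqrt{(2\nu+20)\ln u},\qquad e^{-b^2/2}=u^{-\nu-10},\qquad e^{-(b-1)^2/2}=O(u^{-\nu-9}).
\end{equation}

The first lemma is a known gradient bound for Gaussian mixtures (see, e.g., Ref.~\cite{Jiang}).

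\begin{lemma}
\label{lem:lip}
The functions $\Phi$ and $\bar\Phi$ are 1-Lipschitz.
\end{lemma}

\begin{proof}
Let $E_x$ denote the mean under the probability measure proportional to $e^{-|x-s|^2/2}d\mu(s)$.
Then $\Phi\nabla\Phi=E_x(x-s)$.
Jensen's inequality gives $|E_x(x-s)|^2\le2\ln E_xe^{|x-s|^2/2}=\Phi^2$.
The same argument applies to $\bar\mu$.
\end{proof}

Let $\sigma$ be surface measure on the unit sphere.
Put $dm_u(e)=u^{\nu-1}q(ue)\,d\sigma(e)$, and define $\bar m_u$ with $\bar q$.

\begin{lemma}
\label{lem:sphere}
We have $m_u=\lambda(u)\,\Pi K_u$ and $\bar m_u=\lambda(u)\,\bar\Pi K_u$.
Here $\lambda(u)\sim3u^{-4}$, and $K_u$ is a Markov kernel on the sphere that does not depend on $\Pi$.
Moreover, $\Pi K_u\to\Pi$ and $\bar\Pi K_u\to\bar\Pi$ weakly.
\end{lemma}

\begin{proof}
A signal direction $e'$ contributes to $m_u$ the density
\begin{equation}
k_u(e',e)=\frac{u^{\nu-1}}{(2\pi)^{\nu/2}}\int_{a_0}^\infty3a^{-4}e^{-|ue-ae'|^2/2}\,da .
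\end{equation}
This depends only on the angle $\vartheta$ between $e$ and $e'$.
Thus $\lambda(u)=\int k_u\,d\sigma(e)$ is independent of $e'$, and $K_u=k_u/\lambda$ is a Markov kernel.

The pairs $(a,e)$ with $|ue-ae'|>b$ contribute $O(u^{-11})$ to $\lambda$.
The other pairs have $|a-u|\le b$ and $\vartheta=O(b/u)$.
For them, use as coordinates the component of $ue$ orthogonal to $e'$ and the number $a-u\cos\vartheta$.
These range over a ball of radius $b$ in $\mathbb R^\nu$, and their squared norm is $|ue-ae'|^2$.
The measure $u^{\nu-1}d\sigma\,da$ becomes Lebesgue measure divided by $\cos\vartheta$.
The integral over the ball is therefore $3u^{-4}[1+o(1)]$.
It follows that $K_u$ moves a point by $O(b/u)$ with probability $1-o(1)$, which gives the weak convergence.
\end{proof}

In particular, the region $|x|>u$ has volume $Q(u)=\int_u^\infty\lambda(\varrho)\,d\varrho\sim u^{-3}$.

\begin{lemma}
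\label{lem:main}
Let $(\tilde\Lambda,\tilde\Phi,\tilde q,\tilde m_u)$ be either the unbarred or the barred quantities.
Fix $B>1$.
Let $\omega$ be a measurable function on the sphere with values in $[1/B,B]$, and put
$A=\{x:\tilde\Lambda(x)\,\omega(x/|x|)>Me^{u^2/2}\}$.
Then, uniformly in $\omega$,
\begin{align}
P_0(A)&=\frac{e^{-u^2/2}}{Mu}\left[\int\omega\,d\tilde m_u+o(u^{-4})\right],\label{eq:size}\\
V(A)&=Q(u)-\frac1u\int\left[\tfrac12\tilde\Phi(ue)^2-\ln\omega(e)\right]dm_u(e)+o(u^{-5}).\label{eq:power}
\end{align}
The integral in Eq.~\eqref{eq:power} is $O(b^2u^{-4})$.
\end{lemma}

\begin{proof}
\textit{Boundary of $A$.}
A point $\varrho e$ lies in $A$ exactly when
\begin{equation}
\varrho^2-\tilde\Phi(\varrho e)^2>u^2-2\ln\omega(e).
\label{eq:ray}
\end{equation}
By Lemma~\ref{lem:lip}, the left side increases strictly in $\varrho$ wherever it is positive.
For large $u$, each ray therefore meets $A$ in an interval $(\varrho_e,\infty)$, with $u-1\le\varrho_e\le\infty$.

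Suppose that $\tilde\Phi(ue)\le b$.
Then Eq.~\eqref{eq:ray} holds at $\varrho=u+1$, so $|\varrho_e-u|\le1$ and $\tilde\Phi(\varrho_ee)\le b+1$.
The two sides of Eq.~\eqref{eq:ray} are equal at $\varrho_e$, which gives $\varrho_e-u=O(b^2/u)$.
Using Lemma~\ref{lem:lip} once more, we get
\begin{equation}
\varrho_e^2=u^2+\tilde\Phi(ue)^2-2\ln\omega+O(b^3/u),\qquad
\varrho_e-u=\frac{\tfrac12\tilde\Phi(ue)^2-\ln\omega}{u}+O(b^3/u^2).
\label{eq:cross}
\end{equation}
If instead $\tilde\Phi(ue)>b$, then either $\varrho_e>u+1$ or $\tilde\Phi(\varrho_ee)\ge b-1$.
In both cases,
\begin{equation}
\varrho_e^2\ge u^2+(b-1)^2-2\ln B .
\label{eq:far}
\end{equation}

\textit{False alarm probability.}
On each ray we use $\int_y^\infty\varrho^{\nu-1}e^{-\varrho^2/2}d\varrho\sim y^{\nu-2}e^{-y^2/2}$.
By Eq.~\eqref{eq:cross}, the rays with $\tilde\Phi(ue)\le b$ contribute $[1+o(1)]\,e^{-u^2/2}\,\omega\,d\tilde m_u/(Mu)$.
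By Eq.~\eqref{eq:far}, the other rays contribute $O(u^{-11}e^{-u^2/2})$ in total.
Their $\tilde m_u$-measure is $O(u^{-11})$ by Eq.~\eqref{eq:q}.
This proves Eq.~\eqref{eq:size}.

\textit{Volume on good rays.}
Call a ray good if both $\Phi(ue)\le b$ and $\tilde\Phi(ue)\le b$, and bad otherwise.
On a good ray, for $\varrho$ between $u$ and $\varrho_e$, Lemma~\ref{lem:lip} gives
\begin{equation}
\varrho^{\nu-1}q(\varrho e)=u^{\nu-1}q(ue)\,[1+O(b^3/u)].
\end{equation}
Such a ray contributes $-(\varrho_e-u)[1+O(b^3/u)]\,dm_u$ to $V(A)-Q(u)$.
By Eq.~\eqref{eq:cross}, the good rays produce their part of the integral in Eq.~\eqref{eq:power}, with total error $O(\lambda b^5/u^2)=o(u^{-5})$.

\textit{Volume on bad rays.}
Any function of $|x|$ and $\tilde\Phi(x)$ has the same integral against $q$ as against $\tilde q$.
In the barred case this holds because the function is phase-free, and it holds on each sphere as well.

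Let $x$ lie on a bad ray and in exactly one of the sets $A$ and $\{|x|>u\}$.
There are two possibilities.
In the first, $\bigl||x|-u\bigr|\le1$ and $\max(\Phi(x),\tilde\Phi(x))\ge b-1$.
By Eq.~\eqref{eq:q} and the preceding remark, these points have volume $O(u^\nu e^{-(b-1)^2/2})=O(u^{-9})$.
In the second, $|x|>u+1$ and $\tilde\Phi(x)^2\ge|x|^2-u^2-2\ln B$.
These points have volume at most a constant times $\int_{|x|>u+1}e^{-(|x|^2-u^2)/2}dx=O(u^\nu e^{-u})$.

It remains to bound the integral in Eq.~\eqref{eq:power} over the bad rays.
Where $\tilde\Phi(ue)>b$, bound the integrand in absolute value by $\tilde\Phi^2$ and replace $m_u$ by $\tilde m_u$.
Since $y^2e^{-y^2/2}$ decreases for $y\ge b$, this part is $O(b^2u^{-11})$.
Where $\tilde\Phi(ue)\le b<\Phi(ue)$, the integrand is $O(b^2)$ and the measure is $O(u^{-11})$.
Both parts are negligible.
On good rays the integrand is $O(b^2)$, which proves the last assertion.
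\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gain}(b)]
For small $\alpha$, define $u$ by $P_0(\bar\Lambda>Me^{u^2/2})=\alpha$.
Since $\bar\Lambda$ is unbounded, $u\to\infty$ as $\alpha\to0$.
Equation~\eqref{eq:size} gives
\begin{equation}
\alpha\sim\frac{\lambda(u)\,e^{-u^2/2}}{Mu},\qquad\text{hence}\qquad u^2\sim2\ln(1/\alpha).
\label{eq:alpha}
\end{equation}
Now apply Eq.~\eqref{eq:size} to $\Lambda$ with a constant $\omega\in[1/2,2]$.
The false alarm probability is $\omega\alpha[1+o(1)]$, and it is continuous in $\omega$.
The optimal region of probability $\alpha$ therefore has $\omega=1+o(1)$.

Equation~\eqref{eq:power} shows that $\Vo\sim\Vp\sim u^{-3}$.
We subtract the two expansions and use $(\bar\Phi^2-\Phi^2)/2=\ln(q/\bar q)$ to get
\begin{equation}
\Vo(\alpha)-\Vp(\alpha)=\frac{\lambda(u)}u\,\KL(\Pi K_u\,\|\,\bar\Pi K_u)+o(u^{-5}).
\label{eq:diff}
\end{equation}
Relative entropy does not increase under a Markov kernel, and it is jointly lower semicontinuous under weak convergence~\cite{Polyanskiy}.
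By Lemma~\ref{lem:sphere}, the relative entropy in Eq.~\eqref{eq:diff} is thus at most $\cI$ and has lower limit at least $\cI$.
It converges to $\cI$, also when $\cI=\infty$.
Since $\lambda(u)/(u\Vp)\sim3/u^2$, Eq.~\eqref{eq:law} follows.
\end{proof}

\section{Relative phase in the LIGO detectors}
\label{app:ligo}

\textit{The tag of a noise-free signal.}
The best-fit tag is defined whenever all entries of $x$ are nonzero.
Indeed, if $z_I$ vanished at a maximizer, it would vanish on a time interval, which forces $x_Ig_r^*=0$.
The tag depends only on $x/|x|$.

A signal of a LIGO population has the form $s_I[k]\propto C_I\,g[k]\,e^{-2\pi if_kt_I}$, with
\begin{equation}
C_I=\frac{1+\cos^2\iota}{2}F_{+,I}+i\cos\iota\,F_{\times,I}=\beta^2\mathcal F_I+(1-\beta)^2\mathcal F_I^* .
\end{equation}
Here $\mathcal F_I=F_{+,I}+iF_{\times,I}$ is the complex antenna pattern, and $\beta=(1+\cos\iota)/2$.
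Almost surely, $C_1C_2\ne0$.

Take $x=s$.
By the Cauchy--Schwarz inequality, every maximizer $(t_1',t_2',g')$ satisfies $s_I[k]=z_I\,g'[k]\,e^{-2\pi if_kt_I'}$.
The ratio $s_2[k]/s_1[k]$ in two adjacent bins fixes the delay modulo $T$.
Because $\tau<T/2$, we obtain $t_2'-t_1'=t_2-t_1$ and then $z_2/z_1=C_2/C_1$.
All maximizers thus give $\theta=\arg(-C_1C_2^*)$.
By compactness, maximizers for nearby data approach this set, so the tag is continuous at $\Pi$-almost every point.
With Lemma~\ref{lem:sphere}, this gives, for every continuous function $h$ on the circle,
\begin{equation}
\int h(\theta)\,dm_u=\lambda(u)\left[\int h(\theta)\,d\Pi+o(1)\right].
\label{eq:weak}
\end{equation}

\textit{Concentration of the phase.}
Let $\langle\cdot\rangle$ denote the isotropic average over sky position and orientation, under which $\beta$ is uniform on $[0,1]$.
The antenna patterns satisfy
\begin{equation}
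|\mathcal F_I|\le1,\qquad\langle|\mathcal F_I|^2\rangle=\tfrac25,\qquad\langle\mathrm{Re}\,\mathcal F_1\mathcal F_2^*\rangle=\tfrac25\gamma .
\end{equation}
Here $\gamma$ is the overlap reduction function at zero frequency~\cite{AllenRomano}, equal to twice the contraction of the two detector tensors.
For Hanford and Livingston~\cite{Anderson}, $\gamma\simeq-0.891$.
We use only $1+\gamma\le0.11$.

Put $\mathcal R^2=(|C_1|^2+|C_2|^2)/2$.
The distance at which a source has a given SNR is proportional to $\mathcal R$, so $\Pi$ weights the angles by $\mathcal R^3$.
We also have
\begin{equation}
|C_1+C_2|^2=2\mathcal R^2-2|C_1C_2|\cos\theta\ge2\mathcal R^2(1-\cos_+\theta).
\end{equation}
It follows that
\begin{equation}
\ell:=\int(1-\cos_+\theta)\,d\Pi\le\frac{\langle\mathcal R\,|C_1+C_2|^2\rangle}{2\langle\mathcal R^3\rangle}.
\label{eq:ell}
\end{equation}

A change of the polarization angle multiplies both $\mathcal F_I$ by the same phase.
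The polarization average of $|C_I|^2$ is therefore $[\beta^4+(1-\beta)^4]\,|\mathcal F_I|^2$, and likewise for $C_1+C_2$.
Since $\mathcal R\le\beta^2+(1-\beta)^2$, the numerator in Eq.~\eqref{eq:ell} is at most
\begin{equation}
\frac45(1+\gamma)\int_0^1[\beta^2+(1-\beta)^2][\beta^4+(1-\beta)^4]\,d\beta=\frac45(1+\gamma)\,\frac{32}{105}.
\end{equation}
Jensen's inequality at fixed $\beta$, together with $[\beta^4+(1-\beta)^4]^{3/2}\ge\beta^6+(1-\beta)^6$, gives
\begin{equation}
\langle\mathcal R^3\rangle\ge\Big(\frac25\Big)^{3/2}\int_0^1[\beta^4+(1-\beta)^4]^{3/2}d\beta\ge\Big(\frac25\Big)^{3/2}\frac27 .
\end{equation}
Combining these bounds, we obtain
\begin{equation}
\ell\le\frac{16}{15}\sqrt{\frac52}\,(1+\gamma)<0.186,\qquad
\int\ln w(\theta)\,d\Pi=4-\ln Z-4\ell>0.78 .
\label{eq:G}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gain}(c)]
Under $\bar\Pi$ the tag is uniform, so $\int w(\theta)\,d\bar\Pi=1$.
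The Donsker--Varadhan inequality~\cite{Polyanskiy} states that $\int h\,d\Pi\le\cI+\ln\int e^h\,d\bar\Pi$ for bounded measurable $h$.
With $h=\ln w(\theta)$, Eq.~\eqref{eq:G} gives $\cI>0.78$.
Equation~\eqref{eq:ligo} follows from Eq.~\eqref{eq:law} and $V_\cS\le\Vp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rerank}(c)]
Let $A=\{p\le\alpha\}$, so that $P_0(A)\le\alpha$.
The right side of Eq.~\eqref{eq:area} equals
\begin{equation}
(4-\ln Z)\,V_\cS(\alpha)-4\int_A(1-\cos_+\theta)\,q\,dx .
\end{equation}
Put $v^2=2\ln(1/\alpha)$ and $v'^2=v^2-8\ln v$.
On $|x|\le v'$ we have $\Lambda\le Me^{v'^2/2}=M/(\alpha v^4)$.
This part of $A$ contributes at most $Mv^{-4}$ to the integral.
By Eq.~\eqref{eq:weak}, the whole region $|x|>v'$ contributes $[\ell+o(1)]\,Q(v')$.
Since $Q(v')\sim v^{-3}\sim\Vo(\alpha)$, the integral is at most $[\ell+o(1)]\,\Vo(\alpha)$, uniformly in $A$.
Finally, $4-\ln Z>1.53$ and $4\ell<0.75$.
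\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rerank}(d)]
Take $u$ as in Eq.~\eqref{eq:alpha}, and apply Eq.~\eqref{eq:size} with constant weights.
The threshold on $\bar\Lambda$ with false alarm probability $\alpha w$ is then $Me^{u^2/2}/w'$, where $w'=w[1+o(1)]$ uniformly over the range of $w$.
Up to a null set, $\{p_w\le\alpha\}$ is thus the barred region of Lemma~\ref{lem:main} with $\omega=w(\theta)[1+o(1)]$.
Subtracting Eq.~\eqref{eq:power} for $\omega=1$ and using Eq.~\eqref{eq:weak}, we get
\begin{equation}
V_w(\alpha)-\Vp(\alpha)=\frac{\lambda(u)}u\left[\int\ln w(\theta)\,d\Pi+o(1)\right].
\end{equation}
Dividing by $\Vp\sim u^{-3}$ and using Eq.~\eqref{eq:G} gives Eq.~\eqref{eq:pointwise}.
\end{proof}

\end{document}
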